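\documentclass[reqno,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Topological recursion in genus one]{Topological recursion in genus one, sums over partitions and a hidden triality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
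We solve the Eynard-Orantin topological recursion on every genus one spectral curve with simple ramification. All correlation functions are given by averages of determinants over partitions, and hence by the Gromov-Witten invariants of an elliptic curve. For the Weierstrass curve the weights are WKB periods of the cubic oscillator. We then show that this is a special case of a hidden symmetry. We prove a blowup equation for the refined partition function of the Weierstrass curve, and we find all solutions of that equation. It follows that the refined partition function is a sum over partitions governed by one potential, which is invariant under all permutations of $\e_1$, $\e_2$ and $-\e_1-\e_2$. The same triality holds for Nekrasov's $SU(2)$ partition function.
\end{abstract}

\maketitle

\section{Introduction}

The topological recursion \cite{EO} attaches differentials $W_{g,n}$ and free energies $F_g$ to a spectral curve. In genus zero these are often known in closed form, and they often count something. The simplest example of positive genus is the Weierstrass curve
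\begin{equation}\label{eq:W}
y^2=4x^3+tx+u .
\end{equation}
Bouchard, Chidambaram and Dauphinee \cite{BCD} computed its first correlation functions, which are already too long to print when $2g-2+n=3$. They raised two basic questions. Does the recursion reconstruct the WKB solution of the natural quantization of the curve? And do the $W_{g,n}$ and $F_g$ have an enumerative meaning?

The first question is now well understood. Iwaki \cite{Iw} proved that the non-perturbative partition function of \cite{EM,BE} is a tau function of Painlev\'e I. Quantum curves with apparent singularities were obtained in arbitrary genus in \cite{EGMO}, and KP integrability was proved in \cite{ABDKS}. Recently Guo and Zhang \cite{GZ} showed, for \eqref{eq:W} and for the mirror curves of toric weak del Pezzo surfaces, that the natural quantization appears at a zero of the non-perturbative partition function.

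In this paper we answer the second question for all genus one curves, and we explain the answer by a symmetry.

Our first result, Theorem \ref{t:fermi}, says that the recursion in genus one describes free fermions. The one-particle states are functions $f_k$, $k\in\Z+\frac12$, of a single variable. The generating functions of all the $W_{g,n}$ are averages over partitions of determinants built from the $f_k$, and the weight of a partition is read off from the monodromy of the $f_k$. By the work of Okounkov and Pandharipande \cite{OP}, such averages are generating functions of Gromov-Witten invariants of an elliptic curve $E$. For \eqref{eq:W} the $f_k$ are WKB solutions of the cubic oscillator. If $a$ and $\p_a\cF$ are its quantum $A$- and $B$-periods, and $F^E$ is the stationary Gromov-Witten potential of $E$, we obtain (Theorem \ref{t:GW})
\begin{equation}\label{eq:GW}
\sum_{g\ge0}\hbar^{2g-2}F_g=\hbar^{-2}\cF+F^E(e^{2\pi i\tau};s),\qquad s_k=\hbar^k\p_a^{k+2}\cF-2\pi i\tau\,\delta_{k,0}.
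\end{equation}

Why should the WKB periods and the free energies determine each other in this way? Both are specializations of a refined partition function $Z(a;\e_1,\e_2)$, which we define through the quantum Painlev\'e I equation
\begin{equation}\label{eq:BPZ}
\big(\e_1^2\p_x^2+4\e_1\e_2\p_t-4x^3-tx\big)\Psi=0 .
\end{equation}
The periods correspond to $\e_2=0$ and the recursion to $\e_2=-\e_1$. There is a unique series $\Phi(a;\e_1,\e_2)$ such that
\begin{equation}\label{eq:box}
Z=\exp\Big(-\frac{\p_a^2}{\Delta_1\Delta_2}\Phi\Big)\sum_\lambda\prod_{(i,j)\in\lambda}\exp\Phi''\big(a+(i-\tfrac12)\e_1+(j-\tfrac12)\e_2\big),
\end{equation}
where $\Delta_k=2\sinh(\e_k\p_a/2)$, the sum is over partitions and the product is over boxes. Our main result, Theorem \ref{t:triality}, is that
\[
\text{\emph{$\p_a\Phi$ is invariant under all permutations of $\e_1$, $\e_2$ and $\e_3=-\e_1-\e_2$.}}
\]
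Only the exchange of $\e_1$ and $\e_2$ is a symmetry of $Z$ itself. The other permutations relate different central charges, and \eqref{eq:GW} is what they say when one of the $\e_k$ vanishes.

The proof has two independent parts. We show that $Z$ satisfies a blowup equation of the type found by Nakajima and Yoshioka \cite{NY} for instanton sums (Theorem \ref{t:blowup}). No instanton moduli space is available here, and we use the residue theorem on the curve instead. We then solve the blowup equation in general: it holds exactly when $\p_a\Phi$ is symmetric in $\e_2$ and $\e_3$ (Theorem \ref{t:solve}). This part applies to Nekrasov's partition function as well (Corollary \ref{c:Nek}).

Formula \eqref{eq:GW} has a close precedent. Bousseau, Fan, Guo and Wu \cite{BFGW} proved an identity of the same shape between local and relative invariants of del Pezzo surfaces. As reported in \cite[\S0.1]{GZ}, Fu, Guo and Zhang have shown that this identity is equivalent to the Nekrasov-Shatashvili limit of a blowup equation. Combined with \cite{GZ}, that should give another route to \eqref{eq:GW}. Links between blowup equations, quantum periods and zeros of tau functions also appear in \cite{GG,HSW,JN,BGG}, and other definitions of a refined Weierstrass free energy are studied in \cite{PP,IILZ}. To our knowledge, the formula for the correlation functions, the blowup equation proved here, its general solution for arbitrary $\e_1,\e_2$, and the triality are new. All our identities are identities of formal series in $\hbar$ or in $\e_1,\e_2$.

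\subsection*{Outline}
Section \ref{s:back} fixes notation. Section \ref{s:airy} contains the local analysis at a ramification point, on which the rest is based. We solve the recursion in Section \ref{s:fermi}, prove the blowup equation in Section \ref{s:refined}, and deduce the triality in Section \ref{s:triality}. Section \ref{s:end} lists open questions. Appendix \ref{s:sym} proves that $Z$ is symmetric in $\e_1$ and $\e_2$.

\section{Topological recursion on genus one spectral curves}\label{s:back}

\subsection{Spectral curve and topological recursion}
Let $\Sigma=\C/(\Z+\tau\Z)$, with coordinate $z$ and cycles $A=[0,1]$, $B=[0,\tau]$, and let $q=e^{2\pi i\tau}$. Let $\theta$ be the odd theta function with $\theta'(0)=1$, so that
\[
\theta(z+1)=-\theta(z),\qquad \theta(z+\tau)=-e^{-\pi i\tau-2\pi iz}\theta(z).
\]

\begin{defn}
A \emph{spectral curve} consists of $\Sigma$, a finite set $R\subset\Sigma$, and germs of holomorphic functions $x,y$ at each $r\in R$, such that $dx$ has a simple zero at $r$ and $dy(r)\neq0$. We write $z\mapsto\bar z$ for the local involution preserving $x$, and we also write $R$ for the preimage of $R$ in $\C$.
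\end{defn}

Put $W_{0,1}=y\,dx$ and $W_{0,2}=d_1d_2\log\theta(z_1-z_2)$. Let
\[
Q_{g,n+1}(z;\mathbf z)=W_{g-1,n+2}(z,\bar z,\mathbf z)+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=\mathbf z}}W_{g_1,|I|+1}(z,I)\,W_{g_2,|J|+1}(\bar z,J),
\]
and let $Q'_{g,n+1}$ be the same sum without the terms containing $W_{0,1}$. The recursion is
\[
W_{g,n+1}(z_0,\mathbf z)=\sum_{r}\Res_{z=r}\frac{\int_{\bar z}^zW_{0,2}(z_0,\cdot)}{2(y(z)-y(\bar z))\,dx(z)}\,Q'_{g,n+1}(z;\mathbf z),
\]
and $F_g=(2-2g)^{-1}\sum_r\Res_r\big(\int y\,dx\big)W_{g,1}$ for $g\ge2$.

We use the following standard facts \cite{EO,BEO}. For $2g-2+n>0$, the form $W_{g,n}$ is symmetric. It is a finite sum of products of one-forms with poles in $R$, no residues and no $A$-period. The \emph{loop equations} hold: for all $g,n\geq0$,
\begin{equation}\label{eq:loop}
\frac{W_{g,n+1}(z,\mathbf z)+W_{g,n+1}(\bar z,\mathbf z)}{dx(z)}\quad\text{and}\quad\frac{Q_{g,n+1}(z;\mathbf z)}{dx(z)^2}
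\end{equation}
are holomorphic functions of $x(z)$ near each $r$.

\subsection{The Weierstrass family}
We parametrize \eqref{eq:W} by $x=\omega^{-2}\wp(z)$, $y=\omega^{-3}\wp'(z)$, with $(\omega,\tau)$ in $\cB=\C^*\times\{\im\tau>0\}$. Then $dx/y=\omega\,dz$, and $R$ consists of the three half-periods. Set $a=\frac1{2\pi i}\oint_Ay\,dx$. The pair $(t,a)$ is a local coordinate system everywhere on $\cB$. \emph{All derivatives and shifts in $t$ and $a$ are taken at fixed $x$.} We give $x,y,t,u,a$ the weights $2,3,4,6,5$.

Let $I(z)$ be the odd primitive of $y\,dx$. The forms $\p_a(y\,dx)$ and $\p_t(y\,dx)$ equal $u_a\,dx/2y$ and $(x+u_t)\,dx/2y$, and their $A$-periods are $2\pi i$ and $0$. Hence
\begin{equation}\label{eq:I}
\p_aI=2\pi iz,\qquad \p_tI=-\frac{\theta'(z)}{2\omega\,\theta(z)} .
\end{equation}
It follows that there is a function $F_0$ of weight $10$ with $\p_aF_0=\oint_By\,dx$ and $4\p_tF_0=u$, and that $\p_a^2F_0=2\pi i\tau$. With $W_{g,0}=F_g$, and $F_1$ as in \cite{EO}, the variational formula \cite[\S5]{EO}, \cite{Iw} reads
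\begin{equation}\label{eq:var}
\p_aW_{g,n}=\oint_BW_{g,n+1}.
\end{equation}

\begin{lem}\label{l:weight}
Let $h$ be holomorphic on $\cB$ and homogeneous of negative weight. If $\p_ah=0$ or $\p_th=0$, then $h=0$.
\end{lem}

\begin{proof}
Such an $h$ is a constant times a negative power of $t$ or of $a$. So it is enough that $t$ and $a$ have zeros on $\cB$, and for $t$ this is clear. The ratio $\oint_By\,dx/\oint_Ay\,dx$ is a meromorphic function of $\tau$. Using the extra automorphism of the curve, one sees that it equals $\tau$ when $t=0$, and the complex conjugate of $\tau$ when $u=0$. Its image is open and connected, so it meets $\mathbb Q\cup\{\infty\}$. After a change of marking the ratio is infinite at some point, and there $a=0$.
\end{proof}

\subsection{Gromov-Witten invariants of an elliptic curve}
For a partition $\lambda$, define $p_j(\lambda)$ by
\[
e_\lambda(v)=\sum_{i\ge1}e^{v(\lambda_i-i+1/2)}=\frac1v+\sum_{j\ge1}p_j(\lambda)\frac{v^j}{j!}.
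\]
Thus $p_1(\lambda)=|\lambda|-\frac1{24}$. Let $\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_d$ be the connected degree $d$ invariants of $E$ with descendants of the point class, and let
\[
F^E(q;s)=-\frac{\log q}{24}+\sum_{d,n}\frac{q^d}{n!}\sum_{k_1,\dots,k_n\ge0}s_{k_1}\cdots s_{k_n}\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_d .
\]
The Gromov-Witten/Hurwitz correspondence \cite{OP} states that
\begin{equation}\label{eq:OP}
\exp F^E(q;s)=\sum_\lambda q^{p_1(\lambda)}\exp\Big(\sum_{k\ge0}s_k\frac{p_{k+1}(\lambda)}{(k+1)!}\Big).
\end{equation}
The average of $e_\lambda(v_1)\cdots e_\lambda(v_m)$ with these weights is therefore the $m$-point function of $E$,
\[
C_m(v;s)=e^{-F^E}\prod_{i=1}^m\Big(\frac1{v_i}+\sum_{k\ge0}v_i^{k+1}\frac{\p}{\p s_k}\Big)e^{F^E}.
\]

\section{Wave-functions near a ramification point}\label{s:airy}

\subsection{The Airy condition}
Fix $r\in R$. Choose a local coordinate $w$ with $w(\bar z)=-w(z)$ and $(y(z)-y(\bar z))\,dx=4w^2dw$, and put $X=w^2$. Let $\cK$ be the space of power series in $\hbar$ whose coefficients are meromorphic germs in $w$. We identify $f\in\cK$ with $\psi_f=e^{2w^3/3\hbar}w^{-1/2}f$. Then $\hbar\p_X$ acts on $\cK$ as $D=w+\hbar w^{1/2}\p_Xw^{-1/2}$, and
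\[
N:=(D^2-X)/\hbar=\p_w+O(\hbar).
\]
Let $A_0=1+\frac{5\hbar}{48w^3}+\cdots$ be the power series in $\hbar/w^3$ that solves the Airy equation $NA_0=0$, and let $A_1=DA_0=w+O(\hbar)$. The following space is a version of the one introduced by Kac and Schwarz \cite{KS}.

\begin{defn}
Let $\cM=\C\{X\}[[\hbar]]A_0\oplus\C\{X\}[[\hbar]]A_1$. A series $f(z;\hbar)$ with meromorphic coefficients is \emph{of Airy type} if $f\cdot(dz/dw)^{1/2}\in\cM$ at every $r\in R$.
\end{defn}

\begin{lem}\label{l:M}
\begin{enumerate}
\item[(a)] $\cM\cap\hbar^k\cK=\hbar^k\cM$, and the reductions modulo $\hbar$ of elements of $\cM$ are exactly the holomorphic germs.
\item[(b)] $\cM$ is stable under $D$ and $N$.
\item[(c)] If $f,g\in\cM$, then $f(w;\hbar)g(-w;\hbar)\,dw$ and $f(w;\hbar)g(w;-\hbar)\,dw$ have no residue.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $A_0,A_1$ reduce to $1,w$. Since $DA_1=XA_0$, the operator $D$ preserves $\cM$, and then so does $N$, by (a).

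For (c), note that $A_0(w)A_0(-w)$ and $A_1(w)A_1(-w)$ are even, while constancy of the Wronskian gives $A_1(w)A_0(-w)-A_0(w)A_1(-w)=2w$. Hence the odd part of $f(w)g(-w)$ is holomorphic. The second statement follows from the first, because $A_j(w;-\hbar)=(-1)^jA_j(-w;\hbar)$.
\end{proof}

By (a), the quotient $(\cM+\hbar^k\cK)/(\cM+\hbar^{k+1}\cK)$ is the space of polar parts at $w=0$. The Airy condition thus prescribes the polar part of each coefficient in terms of the earlier ones.

\begin{lem}\label{l:pde}
Consider the Weierstrass family. Let $\kappa\in\C$, and let $c(t;\hbar)$ be a power series in $\hbar$. Suppose that
\[
(\hbar^2\p_x^2-y^2+4\kappa\hbar^2\p_t+\hbar c)\,\psi_f=0,
\]
where $f$ is a power series in $\hbar$ with coefficients holomorphic in $t$, and in $w$ on a slit disc. Then $f\in\cM$.
\end{lem}

\begin{proof}
Let the coefficients in $\cM$ depend holomorphically on $t$. Since $X$ is holomorphic in $(x,t)$, both $\hbar\p_x$ and $\hbar\p_t$ preserve $\cM$. The equation has the form $\hbar Lf=0$, with $L=L_0+O(\hbar)$ and $L_0=2y\p_x+h$ for some function $h$. By Lemma \ref{l:M}(a), $L$ preserves $\cM$ and $h$ is holomorphic. The vector field $y\p_x=\omega^{-1}\p_z$ does not vanish at $r$.

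Suppose that $f=m+\hbar^kg+O(\hbar^{k+1})$ with $m\in\cM$. Then $Lm=-\hbar^kL_0g+O(\hbar^{k+1})$ lies in $\cM$. So $L_0g$ is holomorphic at $w=0$, and therefore so is $g$. This gives $f\in\cM+O(\hbar^{k+1})$, and we conclude by induction.
\end{proof}

\subsection{Wave-functions with sources}
Return to a general spectral curve. A \emph{source} $\Gamma$ is a finite linear combination of functionals on one-forms, each of which is integration along a path avoiding $R$ or evaluation at a point outside $R$. Set
\[
\cG(\Gamma)=\sum_{n\ge1,\ 2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\,\Gamma^{\otimes n}W_{g,n}.
\]

\begin{prop}\label{p:airy}
Let $o$ lie outside $R$ and outside the support of $\Gamma$. Then
\[
f_\Gamma(p)=\frac1{\theta(p-o)}\exp\Big(\Gamma\Big(\int_o^pW_{0,2}\Big)+\cG\Big(\Gamma+\int_o^p\Big)\Big)
\]
is of Airy type as a function of $p$.
\end{prop}

\begin{proof}
Fix $r$, and absorb $(dz/dw)^{1/2}$ into $f_\Gamma$. The recursion only sees the odd part of $W_{0,1}$, so we may take $W_{0,1}=w\,dX$. For $z,z'$ in a small disc about $r$, which contains $p$ but avoids $o$ and the support of $\Gamma$, put
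\begin{align*}
J(z)\,dX&=\sum_{g,n\ge0}\frac{\hbar^{2g-1+n}}{n!}\Big(\Gamma+\int_o^p\Big)^{\otimes n}W_{g,n+1}(z,\cdot),\\
J_2(z,z')\,dX\,dX'&=\sum_{g,n\ge0}\frac{\hbar^{2g+n}}{n!}\Big(\Gamma+\int_o^p\Big)^{\otimes n}W_{g,n+2}(z,z',\cdot).
\end{align*}
By \eqref{eq:loop}, $\ell(X)=J(z)+J(\bar z)$ and $Q(X)=J_2(z,\bar z)+J(z)J(\bar z)$ are holomorphic at $X=0$. Their only pole in the disc is a simple pole at $X_p=X(p)$. Let $\ell_0$ and $Q_0$ be the constant terms of their Laurent expansions there.

Write $\psi=\psi_{f_\Gamma}$, and let a prime denote $d/dX_p$. Since $\int_o^pW_{0,2}(z,\cdot)=d_z\log\frac{\theta(z-p)}{\theta(z-o)}$, we have
\[
J(z)=\frac1{X-X_p}+\frac{\psi'}{\psi}+O(X-X_p)\qquad(z\to p).
\]
Put $\mu=J(\bar p)$. Then $\ell_0=\psi'/\psi+\mu$. The derivative of $J(z)$ with respect to $X_p$ is $J_2(z,p)$, and so $Q_0=\mu'+\mu\psi'/\psi$. Eliminating $\mu$ gives $\psi''=(\ell_0\psi)'-Q_0\psi$. By Cauchy's formula on the boundary of the disc, this means
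\begin{equation}\label{eq:N}
Nf_\Gamma=\frac1{2\pi i}\oint\Big(D\,\frac{\ell(X)f_\Gamma}{X-X_p}-\frac{(\hbar Q(X)+X/\hbar)f_\Gamma}{X-X_p}\Big)dX,
\end{equation}
where $N$ and $D$ act on $p$.

For $z$ on this circle, let $\delta_z$ be the source $\eta\mapsto(\eta/dX)(z)$. The derivative of $f_\Gamma$ in the direction $\delta_z$ is $(J(z)-j(z))f_\Gamma$, where $j(z)=w(z)/\hbar+O(1)$ does not depend on $p$. A second derivative, in the direction $\delta_{\bar z}$, brings in $J_2(z,\bar z)$ up to a term independent of $p$ and $\hbar$. Hence both numerators in \eqref{eq:N} are $\C[[\hbar]]$-linear combinations of $f_\Gamma$ and its first two derivatives with respect to the source.

Now assume that $f_\Gamma\in\cM+\hbar^k\cK$ for all $\Gamma$, which is trivial for $k=0$. At each order in $\hbar$, the pole order of $f_\Gamma$ is bounded independently of $\Gamma$. So there is a least $m\ge0$ such that every $f_\Gamma$ lies in
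\[
\cN=\cM+\hbar^kw^{-m}\C\{w\}+\hbar^{k+1}\cK .
\]
Given the bound on pole orders, membership in $\cN$ amounts to finitely many linear conditions on Laurent coefficients. It is therefore preserved by differentiation and integration in parameters. It is also preserved by $D$ and by multiplication with holomorphic functions of $X$. Thus \eqref{eq:N} gives $Nf_\Gamma\in\cN$ for all $\Gamma$. But $N$ acts on polar parts as $\p_w$, which raises the order of a pole. Hence $m=0$, and the induction continues.
\end{proof}

\section{Correlation functions as sums over partitions}\label{s:fermi}

\subsection{One-particle states}

\begin{lem}\label{l:f}
For each $c\in\C$ there is a series of Airy type
\[
f_c(z;\hbar)=e^{2\pi icz}\exp\Big(\sum_{k\ge1}\hbar^k\sigma_k(z;c)\Big)
\]
in which each $d\sigma_k$ is an elliptic differential with poles in $R$, no residues and no $A$-period. It is unique up to a constant factor, and the $\sigma_k$ can be chosen polynomial in $c$.
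\end{lem}

\begin{proof}
Given $\sigma_1,\dots,\sigma_{k-1}$, the Airy condition prescribes the polar part of $\sigma_k$ at each $r$. This polar part is polynomial in $c$. It is the same at all lattice translates of $r$, because translation multiplies the truncated series by a constant. There is exactly one differential $d\sigma_k$ with these polar parts and no $A$-period.
\end{proof}

Define the multiplier $\xi(c)=q^c(1+O(\hbar))$ by $f_c(z+\tau)=\xi(c)f_c(z)$. For $k\in\Z+\frac12$ let $f_k^*(z;\hbar)=f_{-k}(z;-\hbar)$. Throughout, $\gamma$ denotes a horizontal segment of length one that avoids the poles.

By Lemma \ref{l:M}(c), $\int_\gamma f_kf_l^*\,dz$ does not depend on $\gamma$. Translating $\gamma$ by $\tau$ multiplies it by $q^{k-l}+O(\hbar)$, so it vanishes for $k\ne l$. For $k=l$ it is $1+O(\hbar)$, which shows that $f_k^*$ has multiplier $1/\xi(k)$. We rescale $f_k^*$ so that
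\[
\int_\gamma f_kf_l^*\,dz=\delta_{kl}.
\]
For a partition $\lambda$, set
\[
\xi_\lambda=\prod_{i\ge1}\frac{\xi(\lambda_i-i+\frac12)}{\xi(-i+\frac12)},\qquad K_\lambda(z,z')=2\pi i\sum_{j\ge1}f_{\lambda_j-j+1/2}(z)\,f^*_{\lambda_j-j+1/2}(z').
\]
The last sum converges at each order in $\hbar$ when $\im(z-z')<0$.

\subsection{Wave-functions}
For points $z_1,\dots,z_m,z_1',\dots,z_m'$ of $\C$, let $\Gamma=\sum_i\int_{z_i'}^{z_i}$ and
\[
\psi_m=\mathcal E_m\,e^{\cG(\Gamma)},\qquad \mathcal E_m=\frac{\prod_{i<j}\theta(z_i-z_j)\theta(z_j'-z_i')}{\prod_{i,j}\theta(z_i-z_j')} .
\]
These perturbative wave-functions contain all the correlation functions. Indeed, applying $d_{z_1}\cdots d_{z_m}$ to $\cG(\Gamma)$ and setting $z_i'=z_i$ gives $\sum_{2g-2+m>0}\hbar^{2g-2+m}W_{g,m}$. Following \cite{EM,BE}, their non-perturbative versions are
\[
\Theta_m=\mathcal E_m\sum_{n\in\Z}\zeta^n\exp\Big(\pi i\tau n^2+2\pi in\sum_i(z_i-z_i')+\cG\Big(\Gamma+n\oint_B\Big)\Big),
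\]
whose coefficients are holomorphic in $\zeta\in\C^*$. We write $\Theta=\Theta_0$.

\begin{thm}\label{t:fermi}
For every genus one spectral curve,
\begin{equation}\label{eq:product}
\Theta\cdot\sum_\lambda\xi_\lambda=\prod_{k=\frac12,\frac32,\dots}\big(1+\zeta\,\xi(k)\big)\big(1+\zeta^{-1}\xi(-k)^{-1}\big).
\end{equation}
Moreover, for all $m\ge1$, whenever $-\im\tau<\im(z_i-z_j')<0$ for all $i,j$,
\begin{equation}\label{eq:fermi}
\psi_m=\frac{\sum_\lambda\xi_\lambda\det\big(K_\lambda(z_i,z_j')\big)_{i,j=1}^m}{\sum_\lambda\xi_\lambda}.
\end{equation}
\end{thm}

\begin{proof}
As a function of $z_1$, the series $\Theta_m$ is of Airy type by Proposition \ref{p:airy}. It changes sign under $z_1\mapsto z_1+1$. Under $z_1\mapsto z_1+\tau$ it is multiplied by $-\zeta^{-1}$, as one sees by shifting $n$. Its other poles are simple and lie over the $z_j'$, with residue $(-1)^{j-1}\Theta_{m-1}$ at $z_j'$.

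Take $\gamma$ in the strip $-\im\tau<\im(z-z')<0$, and integrate $f_k^*(z)\Theta_1(z,z')\,dz$ around the parallelogram between $\gamma$ and $\gamma+\tau$. There are no residues at $R$, by Lemma \ref{l:M}(c). Hence
\begin{equation}\label{eq:coef}
\big(1+\zeta^{-1}\xi(k)^{-1}\big)\int_\gamma f_k^*(z)\,\Theta_1(z,z')\,dz=2\pi i\,\Theta\,f_k^*(z').
\end{equation}

\emph{The product formula.} Let $\Pi$ be the right side of \eqref{eq:product}. Modulo $\hbar$ its factors have distinct zeros, and each factor divides $\Theta$ by \eqref{eq:coef}. So the coefficients of $\Theta/\Pi$ are holomorphic on $\C^*$. Consider the circles $|\zeta|=|q|^M$, $M\in\Z$. On them the coefficients of $\Theta/\Theta|_{\hbar=0}$ grow polynomially in $M$, by quasi-periodicity of the theta function. The same is true for $\log(\Pi/\Pi|_{\hbar=0})$, since the $k$th factors contribute at most a polynomial in $k$ times $\min(1,|q|^{k-|M|})$. At $\hbar=0$ the ratio $\Theta/\Pi$ is constant, by Jacobi's triple product. Thus all coefficients of $\Theta/\Pi$ grow polynomially in $M$, and so they are constant.

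As in \cite{BO}, expand $\Pi=\sum_Y\zeta^{n(Y)}\xi_Y$. Here $Y\subset\Z+\frac12$ differs from the set of negative half-integers by adding a finite set $Y_+$ and removing a finite set $Y_-$, and
\[
n(Y)=|Y_+|-|Y_-|,\qquad \xi_Y=\prod_{k\in Y_+}\xi(k)\prod_{k\in Y_-}\xi(k)^{-1}.
\]
The sets with $n(Y)=0$ are $Y=\{\lambda_i-i+\frac12\}$, and for these $\xi_Y=\xi_\lambda$. The coefficient of $\zeta^0$ in $\Theta$ is $1$, which proves \eqref{eq:product}.

\emph{The kernel.} Take $|\zeta|=1$, so that $\Theta$ is invertible, and put $\nu_k=(1+\zeta^{-1}\xi(k)^{-1})^{-1}$. In the strip we have
\[
\Theta_1(z,z')/\Theta=2\pi i\sum_k\nu_kf_k(z)f_k^*(z').
\]
Indeed, by \eqref{eq:coef} the difference pairs to zero with every $f_k^*$. Its lowest nonzero coefficient in $\hbar$ would then have no Fourier coefficients on $\gamma$.

\emph{The determinant.} We have $\Theta_m/\Theta=\det(\Theta_1(z_i,z_j')/\Theta)$. This is the determinantal formula of \cite{ABDKS}, and here it follows by induction on $m$. The difference of the two sides is of Airy type in $z_1$ and has no poles at the $z_j'$. Its lowest nonzero coefficient would be an entire function with multipliers $-1$ and $-\zeta^{-1}$, and there is none when $|\zeta|=1$.

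Finally, expand the determinant by the Cauchy-Binet formula. For a finite set $Y_0$ we have $\Pi\prod_{k\in Y_0}\nu_k=\sum_{Y\supset Y_0}\zeta^{n(Y)}\xi_Y$. Therefore
\[
\Theta_m\sum_\lambda\xi_\lambda=\sum_Y\zeta^{n(Y)}\xi_Y\det\Big(2\pi i\sum_{k\in Y}f_k(z_i)f_k^*(z_j')\Big),
\]
with absolute convergence at each order in $\hbar$. The coefficient of $\zeta^0$ is \eqref{eq:fermi}.
\end{proof}

Write $f_k(z)f_k^*(z')=P(z,z';k)\,e^{2\pi ik(z-z')}$. The coefficients of $P=1+O(\hbar)$ are polynomials in $k$. So $K_\lambda$ is $2\pi i\,P(z,z';\p_v)e_\lambda(v)$, evaluated at $v=2\pi i(z-z')$. By Taylor expansion, $\xi_\lambda$ is proportional to the weight in \eqref{eq:OP} with
\[
s_k=(\log\xi)^{(k+1)}(0)-2\pi i\tau\,\delta_{k,0}.
\]
This gives the enumerative meaning of the correlation functions.

\begin{cor}\label{c:GW}
With these $s_k$, and for points close to one another, $\psi_m$ is obtained from the $m$-point Gromov-Witten function of $E$ by
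\[
\psi_m=(2\pi i)^m\sum_{\varrho\in\mathfrak S_m}\operatorname{sgn}(\varrho)\prod_{j=1}^mP(z_j,z'_{\varrho(j)};\p_{v_j})\,C_m(v;s)\Big|_{v_j=2\pi i(z_j-z'_{\varrho(j)})}.
\]
\end{cor}

\subsection{The Weierstrass curve}
The equation $\hbar^2\p_x^2\psi=(4x^3+tx+u)\psi$ has the WKB solution
\[
\psi=y^{-1/2}\exp\Big(\frac1\hbar\int\eta\Big),\qquad \eta=y\,dx+\sum_{k\ge2}\hbar^k\eta_k .
\]
The $\eta_k$ are elliptic differentials with poles in $R$ and no residues, and they are exact for odd $k$. Solve $\oint_A\eta=2\pi ia$ for $u=u(a;\hbar)$, and let $b(a;\hbar)=\sum\hbar^{2g}b_g$ be the value of $\oint_B\eta$ at this $u$.

\begin{thm}\label{t:GW}
For the Weierstrass curve, $y^{-1/2}e^{I/\hbar}f_c$ is the WKB solution with $u=u(a+\hbar c;\hbar)$, and
\begin{equation}\label{eq:xi}
\hbar\log\xi(c)=b(a+\hbar c;\hbar)-\p_aF_0 .
\end{equation}
Formula \eqref{eq:GW} holds for a series $\cF=\sum\hbar^{2g}\cF_g$ with $\p_a\cF=b$. For $g\ge2$, the function $\cF_g$ is the only primitive of $b_g$ that is holomorphic on $\cB$ and homogeneous of weight $10-10g$.
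\end{thm}

\begin{proof}
Expand this WKB solution about the given curve, and divide it by $y^{-1/2}e^{I/\hbar}$. The quotient is of Airy type by Lemma \ref{l:pde} with $\kappa=0$. Its logarithmic differential is $2\pi ic\,dz+O(\hbar)$, has poles only in $R$, and has $A$-period $2\pi ic$. So the quotient is $f_c$, and the $B$-period gives \eqref{eq:xi}.

Let $Z=\exp\sum\hbar^{2g-2}F_g$ and $\Xi(a)=\sum_\lambda\xi_\lambda$. By \eqref{eq:var}, the coefficient of $\zeta$ in $\Theta$ is $e^{-\p_aF_0/\hbar}Z(a+\hbar)/Z(a)$. Hence \eqref{eq:product} and \eqref{eq:xi} give
\[
\frac{Z(a+\hbar)}{Z(a)}=e^{b(a+\hbar/2;\hbar)/\hbar}\,\frac{\Xi(a+\hbar)}{\Xi(a)} .
\]
A series invariant under $a\mapsto a+\hbar$ does not depend on $a$. So for some primitive $\cF$ of $b$,
\begin{equation}\label{eq:Zxi}
\log Z=\frac{\p_a}{2\hbar\sinh(\hbar\p_a/2)}\,\cF+\log\Xi .
\end{equation}
Since $1/(2\sinh(v/2))=e_\emptyset(v)$, the first term equals $\hbar^{-2}\cF+\sum_{j\ge1}\hbar^{j-1}p_j(\emptyset)\,\p_a^jb/j!$. Also $\log\xi_\lambda=\sum_{j\ge1}\hbar^{j-1}(p_j(\lambda)-p_j(\emptyset))\,\p_a^jb/j!$. Now \eqref{eq:OP} gives \eqref{eq:GW}.

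The $s_k$ involve only derivatives of $b$. So \eqref{eq:GW} shows that $\cF_g$, like $F_g$, is holomorphic and homogeneous for $g\ge2$. Uniqueness follows from Lemma \ref{l:weight}.
\end{proof}

For example, in terms of the Eisenstein series,
\[
F_2=\cF_2-\frac{E_2}{24}\,\p_a^2\cF_1+\frac{5E_2^2+2E_4}{5760}\,\p_a^4F_0+\frac{5E_2^3-3E_2E_4-2E_6}{51840}\,(\p_a^3F_0)^2 .
\]

\section{Refined wave-function and blowup equation}\label{s:refined}

\subsection{The refined partition function}
We look for a solution of \eqref{eq:BPZ} of the form
\[
\Psi=Z\,e^S,\qquad Z=\exp\Big(-\frac F{\e_1\e_2}\Big),\qquad F=F_0+\sum_{k\ge2}F^{[k]},\qquad S=\sum_{k\ge-1}S_k .
\]
Here $F^{[k]}(t,a)$ and $S_k(z;t,a)$ are homogeneous of degree $k$ in $\e_1,\e_2$. With $U=4\p_tF$, and primes for $\p_x$, the equation becomes
\begin{equation}\label{eq:ric}
\e_1^2(S''+S'^2)+4\e_1\e_2\p_tS=4x^3+tx+U .
\end{equation}
Put $\vartheta=\omega\theta$, so that $\vartheta\sim x^{-1/2}$ at $z=0$, and take
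\[
S_{-1}=I/\e_1,\qquad e^{S_0}=y^{-1/2}\vartheta^{\e_2/\e_1},\qquad U=u+\sum_{k\ge2}U_k .
\]
By \eqref{eq:I}, this solves \eqref{eq:ric} in degrees $0$ and $1$. In degree $k+1\geq2$ we need
\begin{equation}\label{eq:rec}
\frac{2\e_1}\omega\,\p_zS_k=U_{k+1}-4\e_1\e_2\,\p_tS_{k-1}-\e_1^2\Big(S_{k-1}''+\sum_{j=0}^{k-1}S_j'S_{k-1-j}'\Big).
\end{equation}

\begin{prop}\label{p:ref}
Equation \eqref{eq:rec} has a unique solution in which each $S_k$, $k\ge1$, is meromorphic on $\C$ with poles in $R$, is $1$-periodic, and vanishes at $z=0$. There is a power series $F$ as above with $4\p_tF=U$ and
\begin{equation}\label{eq:mon}
\Psi(z+\tau;a)=\beta\,\Psi(z;a-\e_2),
\end{equation}
where the number $\beta$ depends only on $\e_2/\e_1$ and on the branch of $S_0$. Each $dF^{[k]}$ is holomorphic on $\cB$, of weight $10-5k$.
\end{prop}

\begin{proof}
By induction, the right side of \eqref{eq:rec} is meromorphic and $1$-periodic, with poles only in $R$. At lattice points this is seen in the coordinate $x^{-1/2}$, in which the singular part of $S_0$ does not depend on $t$. The right side has no residues. To see this, continue the recursion near $r$ with any choice of constants, and apply Lemma \ref{l:pde} to $e^{S-I(r)/\e_1}$ with $(\e_1,\e_2)=(\hbar,\kappa\hbar)$. So exactly one $U_{k+1}$ makes $S_k$ periodic. Both $U_{k+1}$ and $\e_1S_k$ are polynomials in $\e_1,\e_2$.

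Now put
\[
C=\frac{\p_aF_0}{\e_1}-\pi i\tau\frac{\e_2}{\e_1}+\sum_{k\ge1}S_k(\tau).
\]
The series $S(z+\tau;a)-C$ and $S(z;a-\e_2)$ solve \eqref{eq:ric} with $U$ replaced by $U-4\e_1\e_2\p_tC$ and by $U(a-\e_2)$, respectively. By \eqref{eq:I} and the transformation law of $\theta$, they agree in degrees $-1$ and $0$ up to a number $\log\beta$. Their higher terms are $1$-periodic and vanish at $z=0$. Since \eqref{eq:rec} determines such terms uniquely, the two series agree in all positive degrees, and
\[
U(a)-U(a-\e_2)=4\e_1\e_2\,\p_tC .
\]
Define the power series $G$ by $\int_{a-\e_2}^aG\,da=\e_1\e_2C$. Then $G=\p_aF_0+O(\e^2)$, and the last identity says that $\frac14U\,dt+G\,da$ is closed. A local primitive $F$ has the required properties.
\end{proof}

This defines $F$ up to additive constants. At $\e_2=0$, the function $e^S$ is the WKB solution of Section \ref{s:fermi}, and $G=\e_1C$ is its $B$-period. Thus
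\begin{equation}\label{eq:NS}
\p_aF(a;\hbar,0)=b(a;\hbar).
\end{equation}
At $\e_2=-\e_1$, equation \eqref{eq:BPZ} is the one derived from the topological recursion in \cite{Iw}.

The two parameters enter \eqref{eq:BPZ} very differently. Nevertheless we have the following, which is proved in Appendix \ref{s:sym}.

\begin{prop}\label{p:sym}
$dF$ is symmetric in $\e_1$ and $\e_2$.
\end{prop}

\subsection{The blowup equation}

\begin{thm}\label{t:blowup}
Let $\e_1+\e_2+\e_3=0$. The refined partition function of the Weierstrass curve satisfies
\begin{equation}\label{eq:blowup}
\sum_{n\in\Z+\frac12}(-1)^{n-\frac12}\,Z(a+n\e_2;\e_1,\e_2)\,Z(a-n\e_3;\e_1,\e_3)=0 .
\end{equation}
\end{thm}

To interpret the sum, put $\e_1=\hbar$ and $\e_2=\kappa\hbar$ with $\kappa\ne0,-1$, and divide by $Z(a;\e_1,\e_2)Z(a;\e_1,\e_3)$. The terms of order $1/\hbar$ in the exponent cancel. The $n$th term becomes $\pm q^{n^2/2}(1+O(\hbar))$, with coefficients polynomial in $n$, so the sum converges at each order.

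\begin{proof}
Let $\Psi_j$ and $Z_j$ be the series with parameters $(\e_1,\e_j)$, and set
\[
J(z)=\frac{y}{Z_2(a)Z_3(a)}\sum_{n\in\Z+\frac12}(-1)^{n-\frac12}\,\Psi_2(z;a+n\e_2)\,\Psi_3(-z;a-n\e_3).
\]
The factors $e^{\pm I/\e_1}$ cancel. Since $(\e_2+\e_3)/\e_1=-1$, the powers of $\vartheta$ combine into $1/\vartheta$. By \eqref{eq:I}, up to a common numerical factor the $n$th term is
\[
(-1)^{n-\frac12}\,\frac{q^{n^2/2}e^{-2\pi inz}}{\vartheta(z)}\,\big(1+O(\hbar)\big),
\]
where the coefficients in the bracket are polynomial in $n$, and meromorphic and $1$-periodic in $z$. The leading numerators sum to a nonzero multiple of $\theta(z)$. So $J$ is $1$-periodic, and modulo $\hbar$ it is a nonzero constant.

By \eqref{eq:mon}, translation by $\tau$ sends the $n$th term to a fixed numerical multiple of the $(n-1)$st. It therefore multiplies $J$ by a number, and the leading term shows that this number is $1$. Thus the coefficients of $J$ are elliptic functions, with poles in $R$ and at $z=0$.

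A shift of $a$ takes solutions of \eqref{eq:BPZ} to solutions. Hence Lemma \ref{l:pde} applies to each shifted $\Psi_j$, after removing a factor independent of $z$. The map $z\mapsto-z$ acts as $w\mapsto-w$. By Lemma \ref{l:M}(c), the form $J\,dx/y$ has no residue at any point of $R$. Its residue at $z=0$ must then vanish as well.

At $z=0$ the $S_k$ with $k\ge1$ vanish, and so do all $a$-derivatives of every $S_k$, $k\geq-1$. So this residue is a nonzero multiple of the left side of \eqref{eq:blowup}.
\end{proof}

\section{Triality}\label{s:triality}

\subsection{Solving the blowup equation}
In this subsection $F=F_0+\sum_{k\ge2}F^{[k]}$ is any power series in $\e_1,\e_2$ with coefficients holomorphic in $a$, such that $q=\exp F_0''$ satisfies $|q|<1$. Primes now denote $\p_a$.

For a series $\Phi$ of the same kind, write $\cZ[\Phi](a;\e_1,\e_2)$ for the right side of \eqref{eq:box}. The sum over partitions converges at each order and begins with $\prod_n(1-q^n)^{-1}$. The degree $k$ part of $-\e_1\e_2\log\cZ[\Phi]$ is $\Phi^{[k]}$ plus an expression in the second and higher derivatives of the parts of lower degree. So there is a unique $\Phi$ with
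\[
Z:=\exp(-F/\e_1\e_2)=\cZ[\Phi].
\]
We call it the \emph{box potential} of $Z$. By transposing partitions, we see that $\Phi'$ is symmetric in $\e_1,\e_2$ if and only if $F'$ is.

The next proof is a variant of the classical sieve for unimodal sequences \cite[\S2.5]{St}.

\begin{lem}\label{l:inv}
Let $\e_1+\e_2+\e_3=0$. For any $\Phi$, taken to be the same series in both factors,
\[
\sum_{n\in\Z+\frac12}(-1)^{n-\frac12}\,\cZ[\Phi](a+n\e_2;\e_1,\e_2)\,\cZ[\Phi](a-n\e_3;\e_1,\e_3)=0 .
\]
\end{lem}

\begin{proof}
Let $H=(\p_a/\Delta_1)\Phi'$, so that $\Delta_1H=\Phi''$, and put $h(l,m)=\exp H(a+l\e_2+m\e_1)$. The terms of the sum are indexed by $n$ and two partitions $\lambda,\mu$. Let $\lambda_j$ and $\mu_j$ count the boxes with second coordinate $j$. Define a sequence of integers $(m_l)_{l\in\Z}$ by
\[
m_l=\lambda_{l-n+1/2}\quad(l>n),\qquad m_l=l+\mu_{n-l+1/2}\quad(l<n).
\]
In this way the terms correspond bijectively to pairs $(n,m)$, where $m_l=l$ for $l\ll0$, $m_l=0$ for $l\gg0$, and $m$ is strictly increasing on $l<n$ and weakly decreasing on $l>n$.

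The product over the boxes of each row telescopes. Since $-l\e_3=l\e_2+l\e_1$, the term indexed by $(n,m)$ is
\[
(-1)^{n-\frac12}\,P_n\prod_{l>n}\frac{h(l,m_l)}{h(l,0)}\prod_{l<n}\frac{h(l,m_l)}{h(l,l)},
\]
where $P_n$ is the product of the two exponential prefactors. From their definition,
\[
P_{l+1/2}/P_{l-1/2}=e^{-H(a+l\e_2)}e^{H(a-l\e_3)}=h(l,l)/h(l,0).
\]
Hence, apart from its sign, the term depends only on $m$.

Given $m$, let $l_0$ be the first index at which it attains its maximum. The admissible values of $n$ are exactly $l_0-\frac12$ and $l_0+\frac12$, and they carry opposite signs. The sum converges absolutely at each order, so the terms cancel in pairs.
\end{proof}

\begin{thm}\label{t:solve}
The series $Z$ satisfies the blowup equation \eqref{eq:blowup} if and only if its box potential satisfies $\Phi'(a;\e_1,\e_2)=\Phi'(a;\e_1,\e_3)$.
\end{thm}

\begin{proof}
Adding a constant to $\Phi$ only rescales $\cZ[\Phi]$, so the condition is sufficient by Lemma \ref{l:inv}.

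Conversely, assume \eqref{eq:blowup}. Write $\Phi_j=\Phi(a;\e_1,\e_j)$ and $Z_j=Z(a;\e_1,\e_j)$, and let $\tilde Z=\cZ[\Phi_2](a;\e_1,\e_3)$. By Lemma \ref{l:inv}, equation \eqref{eq:blowup} remains true when $Z_3$ is replaced by $\tilde Z$. Suppose that $\Phi_3'-\Phi_2'$ has a lowest nonzero homogeneous part $\delta$. It has degree at least $2$, and
\[
\frac{Z_3(a-n\e_3)}{Z_3(a)}=\frac{\tilde Z(a-n\e_3)}{\tilde Z(a)}\Big(1+\frac{n\delta}{\e_1}+\text{terms of higher degree}\Big).
\]
Subtract the two normalized equations. In lowest degree we get
\[
0=\delta\sum_{n\in\Z+\frac12}(-1)^{n-\frac12}\,n\,q^{n^2/2}=\delta\,q^{1/8}\prod_{j\ge1}(1-q^j)^3,
\]
which is a contradiction.
\end{proof}

\subsection{The Weierstrass curve}

\begin{thm}\label{t:triality}
Let $\Phi$ be the box potential of the refined partition function of the Weierstrass curve. Then $\p_a\Phi$ is invariant under all permutations of $(\e_1,\e_2,\e_3)$. Equivalently, it is a power series in $\e_1^2+\e_1\e_2+\e_2^2$ and $\e_1\e_2\e_3$.
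\end{thm}

\begin{proof}
Theorems \ref{t:blowup} and \ref{t:solve} give the exchange of $\e_2$ and $\e_3$. Proposition \ref{p:sym} gives the exchange of $\e_1$ and $\e_2$.
\end{proof}

\begin{rem}
At $\e_2=0$, formula \eqref{eq:box} gives $F=(\e_1\p_a/\Delta_1)\Phi$. By \eqref{eq:NS} and triality,
\[
\hbar\,\Phi''(a;\hbar,-\hbar)=\hbar\,\Phi''(a;\hbar,0)=b(a+\hbar/2;\hbar)-b(a-\hbar/2;\hbar).
\]
With this potential, \eqref{eq:box} becomes \eqref{eq:Zxi}. So $Z(a;\hbar,-\hbar)$ is the partition function of the topological recursion, up to a factor independent of $a$, and \eqref{eq:GW} is the case $\e_1\e_2\e_3=0$ of the triality.
\end{rem}

\subsection{Nekrasov's partition function}
Let $Z$ be the partition function of pure $SU(2)$ gauge theory, including its perturbative part, with Coulomb parameters $(a,-a)$ and scale $\Lambda$, in the conventions of \cite{NY}. It is symmetric in $\e_1,\e_2$. Nakajima and Yoshioka \cite{NY} proved that the partition function of the blowup vanishes for odd first Chern class:
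\[
\sum_{n\in\Z+\frac12}Z(a+n\e_1;\e_1,\e_2-\e_1)\,Z(a+n\e_2;\e_1-\e_2,\e_2)=0 .
\]
The only term of odd degree in $\e_1\e_2\log Z$ is $\pm\pi i(\e_1+\e_2)a$. This follows from homogeneity and the symmetry $a\mapsto-a$, the exception coming from the branch of the logarithm in the perturbative part. We remove this term.

\begin{cor}\label{c:Nek}
For Nekrasov's pure $SU(2)$ partition function, $\p_a\Phi$ is invariant under all permutations of $(\e_1,\e_2,\e_3)$.
\end{cor}

\begin{proof}
Removing the linear term inserts the alternating sign into the identity above, and makes $Z$ even in $(\e_1,\e_2)$. Replacing $(\e_1,\e_2)$ by $(\e_2,-\e_3)$ then gives \eqref{eq:blowup}. Here $q=(\Lambda/2a)^8+\cdots$, and the proof of Theorem \ref{t:solve} applies unchanged to formal series in $\Lambda$.
\end{proof}

For instance, the instanton sum begins with $1+2\Lambda^4/\big(\e_1\e_2(\e_3^2-4a^2)\big)$, which singles out $\e_3$. Its box potential does not:
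\[
\Phi''=\log\frac{\Lambda^8}{4a^2\prod_{k=1}^3(4a^2-\e_k^2)}-\frac{\Lambda^4}{2\e_1\e_2\e_3}\,\Delta_1\Delta_2\Delta_3\,\frac1a+O(\Lambda^8).
\]

\section{Conclusion and open questions}\label{s:end}

In genus one, the topological recursion is the Gromov-Witten theory of an elliptic curve, evaluated at times given by quantum periods. For the Weierstrass curve this is a special case of a triality of the refined theory. Several questions remain.

\begin{itemize}
\item Our formulae use that there is only one $B$-cycle, whose monodromy can be diagonalized. We do not know what replaces the box potential in higher genus.
\item We defined $Z$ by \eqref{eq:BPZ}. We have not proved that it agrees with the rank $5/2$ conformal block of \cite{PP}, or with the solution of the holomorphic anomaly equation in \cite{IILZ}.
\item Is there a refined version of Theorem \ref{t:fermi}, with Jack polynomials in place of determinants?
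\item Three parameters with sum zero suggest a Calabi-Yau torus action on $\C^3$. In view of \cite{BFGW}, one may ask whether $\Phi$ counts curves in the product of a log Calabi-Yau surface with $\C^3$.
\end{itemize}

\appendix

\section{Proof of Proposition \ref{p:sym}}\label{s:sym}

We construct a function of two variables that restricts to the wave-functions with parameters $(\e_1,\e_2)$ and $(\e_2,\e_1)$. In the language of conformal field theory, it contains one degenerate field of each kind. Let $V(x)=4x^3+tx$ and $\p_i=\p/\p x_i$, and for $i=1,2$ set
\[
H_i=\e_i^2\p_i^2+4\e_1\e_2\p_t-V(x_i)+\frac{\e_i}{x_1-x_2}(\e_2\p_2-\e_1\p_1).
\]
Using $V'(x_1)+V'(x_2)-2\frac{V(x_1)-V(x_2)}{x_1-x_2}=4(x_1-x_2)^2$, one computes
\begin{equation}\label{eq:comm}
[H_1,H_2]=\frac{2\e_1\e_2}{(x_1-x_2)^2}(H_1-H_2).
\end{equation}
We look for a common solution $\chi=Z\exp\big(I(z_1)/\e_1+I(z_2)/\e_2+\sum_{k\ge0}T_k\big)$, with $Z$ from Proposition \ref{p:ref} and
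\[
e^{T_0}=(y_1y_2)^{-1/2}\,\vartheta(z_1)^{\e_2/\e_1-1}\,\vartheta(z_2)^{\e_1/\e_2-1}\,\vartheta(z_1+z_2).
\]
The equations $H_i\chi=0$ hold in degrees $0$ and $1$, by \eqref{eq:I} and the addition theorem
\[
\frac{\theta'}\theta(z_1+z_2)-\frac{\theta'}\theta(z_1)-\frac{\theta'}\theta(z_2)=\frac\omega2\,\frac{y_1-y_2}{x_1-x_2}.
\]
In degree $k+1\ge2$ they read $(2\e_i/\omega)\,\p_{z_i}T_k=E_{i,k}$, where
\[
E_{i,k}=U_{k+1}-4\e_1\e_2\p_tT_{k-1}-\e_i^2\Big(\p_i^2T_{k-1}+\sum_{j=0}^{k-1}\p_iT_j\,\p_iT_{k-1-j}\Big)-\frac{\e_i\,\rho_k}{x_1-x_2}
\]
and $\rho_k=(\e_2\p_2-\e_1\p_1)T_{k-1}$.

\subsection*{Existence}
Let $\Omega$ be the strip $0<\im z<\frac12\im\tau$. It contains no half-period. On $\Omega^2$ we have $\theta(z_1+z_2)\neq0$, and $x_1=x_2$ only where $z_1-z_2\in\Z$. Near $z_i=0$ we use the coordinate $v_i=x_i^{-1/2}\sim\omega z_i$.

Call a function \emph{tame} if it is holomorphic on $\Omega^2$, extends holomorphically across $\Omega\times\{0\}$ and $\{0\}\times\Omega$, and near $(0,0)$ equals $h/(v_1+v_2)^m$, with $h$ holomorphic and vanishing to order at least $m$ at the origin. Tame functions, depending holomorphically on $t$, form a ring stable under $\p_t$ and $\p_i=-\frac12v_i^3\p_{v_i}$. This ring contains $\p_tT_0$ and $\p_iT_0$.

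Suppose that tame $T_1,\dots,T_{k-1}$ have been found. Apply \eqref{eq:comm} to the truncated $\chi$. In degree $k+2$ we get
\begin{equation}\label{eq:closed}
\e_1\p_{z_1}E_{2,k}=\e_2\p_{z_2}E_{1,k}.
\end{equation}
In particular $(\p_{z_1}-\p_{z_2})\frac{\rho_k}{x_1-x_2}$ is holomorphic on $\Omega^2$. This forces $\rho_k$ to vanish on the locus $x_1=x_2$ in $\Omega^2$. Since $1/(x_1-x_2)=v_1^2v_2^2/(v_2^2-v_1^2)$, it follows that the $E_{i,k}$ are tame. By \eqref{eq:closed} we can solve for $T_k$ on the convex set $\Omega^2$. Radial integration in $(v_1,v_2)$ shows that $T_k$ is tame. It also shows that the constant can be chosen so that $T_k$ tends to $0$ at the origin along both axes.

On $z_2=0$ the first equation becomes \eqref{eq:rec}, and so $T_k(z_1,0)=S_k(z_1)$. On $z_1=0$ the second equation becomes \eqref{eq:rec} with $\e_1$ and $\e_2$ exchanged, but with the same $U$.

\subsection*{Periodicity}
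Suppose that $T_1,\dots,T_{k-1}$ are $1$-periodic in both variables. Then $T_k$ changes by a constant $c_i(t,a)$ under $z_i\mapsto z_i+1$. We have $c_1=0$, because $S_k$ is periodic. Hence $E_{1,k+1}$ and $E_{2,k+1}$ are periodic in $z_1$, and
\[
E_{1,k+1}(z_1,z_2+1)-E_{1,k+1}(z_1,z_2)=-4\e_1\e_2\,\p_tc_2 .
\]
By \eqref{eq:closed}, the integral of $E_{1,k+1}$ over a period in $z_1$ does not depend on $z_2$. So $\p_tc_2=0$. Since $c_2$ is holomorphic on $\cB$ of weight $-5k$, it vanishes by Lemma \ref{l:weight}.

Thus every $T_k(0,z_2)$ is periodic and vanishes at $z_2=0$. These conditions determine the solution of \eqref{eq:rec}, so $U(\e_1,\e_2)=U(\e_2,\e_1)$. It follows that $dF^{[k]}(\e_1,\e_2)-dF^{[k]}(\e_2,\e_1)=h\,da$, where $\p_th=0$ and $h$ has weight $5-5k<0$. Lemma \ref{l:weight} gives $h=0$. \qed

\begin{thebibliography}{99}

\bibitem{ABDKS} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin, ``KP integrability of non-perturbative differentials,'' arXiv:2412.18592.

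\bibitem{BGG} M.~Bershtein, P.~Gavrylenko and A.~Grassi, ``Quantum spectral problems and isomonodromic deformations,'' Comm. Math. Phys. {\bf 393} (2022).

\bibitem{BO} S.~Bloch and A.~Okounkov, ``The character of the infinite wedge representation,'' Adv. Math. {\bf 149} (2000).

\bibitem{BE} G.~Borot and B.~Eynard, ``Geometry of spectral curves and all order dispersive integrable system,'' SIGMA {\bf 8} (2012), 100.

\bibitem{BEO} G.~Borot, B.~Eynard and N.~Orantin, ``Abstract loop equations, topological recursion and new applications,'' Commun. Number Theory Phys. {\bf 9} (2015).

\bibitem{BCD} V.~Bouchard, N.~K.~Chidambaram and T.~Dauphinee, ``Quantizing Weierstrass,'' Commun. Number Theory Phys. {\bf 12} (2018).

\bibitem{BFGW} P.~Bousseau, H.~Fan, S.~Guo and L.~Wu, ``Holomorphic anomaly equation for $(\mathbb P^2,E)$ and the Nekrasov-Shatashvili limit of local $\mathbb P^2$,'' Forum Math. Pi {\bf 9} (2021) [arXiv:2001.05347].

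\bibitem{EGMO} B.~Eynard, E.~Garcia-Failde, O.~Marchal and N.~Orantin, ``Quantization of classical spectral curves via topological recursion,'' Comm. Math. Phys. {\bf 405} (2024) [arXiv:2106.04339].

\bibitem{EM} B.~Eynard and M.~Mari\~no, ``A holomorphic and background independent partition function for matrix models and topological strings,'' J. Geom. Phys. {\bf 61} (2011).

\bibitem{EO} B.~Eynard and N.~Orantin, ``Invariants of algebraic curves and topological expansion,'' Commun. Number Theory Phys. {\bf 1} (2007).

\bibitem{GG} A.~Grassi and J.~Gu, ``BPS relations from spectral problems and blowup equations,'' Lett. Math. Phys. {\bf 109} (2019).

\bibitem{GZ} S.~Guo and Q.~Zhang, ``Canonical quantum curve I,'' arXiv:2611.00997.

\bibitem{HSW} M.-x.~Huang, K.~Sun and X.~Wang, ``Blowup equations for refined topological strings,'' JHEP {\bf 10} (2018), 196.

\bibitem{IILZ} N.~Iorgov, K.~Iwaki, O.~Lisovyy and Yu.~Zhuravlov, ``Many-faced Painlev\'e I: irregular conformal blocks, topological recursion, and holomorphic anomaly approaches,'' arXiv:2505.16803.

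\bibitem{Iw} K.~Iwaki, ``2-parameter $\tau$-function for the first Painlev\'e equation: topological recursion and direct monodromy problem via exact WKB analysis,'' Comm. Math. Phys. {\bf 377} (2020).

\bibitem{JN} S.~Jeong and N.~Nekrasov, ``Riemann-Hilbert correspondence and blown up surface defects,'' JHEP {\bf 12} (2020), 006.

\bibitem{KS} V.~Kac and A.~Schwarz, ``Geometric interpretation of the partition function of 2D gravity,'' Phys. Lett. B {\bf 257} (1991).

\bibitem{NY} H.~Nakajima and K.~Yoshioka, ``Lectures on instanton counting,'' CRM Proc. Lecture Notes {\bf 38} (2004); see also ``Instanton counting on blowup. I,'' Invent. Math. {\bf 162} (2005).

\bibitem{OP} A.~Okounkov and R.~Pandharipande, ``Gromov-Witten theory, Hurwitz theory, and completed cycles,'' Ann. of Math. {\bf 163} (2006).

\bibitem{PP} H.~Poghosyan and R.~Poghossian, ``A note on rank 5/2 Liouville irregular block, Painlev\'e I and the $\mathcal H_0$ Argyres-Douglas theory,'' JHEP {\bf 11} (2023), 198.

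\bibitem{St} R.~P.~Stanley, \emph{Enumerative Combinatorics}, Vol.~1, 2nd ed., Cambridge University Press (2012).

\end{thebibliography}
\end{document}
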